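\documentclass[reqno,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[centering]{geometry}
\usepackage[hidelinks]{hyperref}

\title[A short proof of the CR compactification theorem]{A short proof of the CR compactification theorem for asymptotically locally complex hyperbolic almost Hermitian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}[corollary]{Lemma}
\newtheorem{proposition}[corollary]{Proposition}
\newtheorem{thm}[corollary]{Theorem}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[corollary]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[corollary]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dK}{\partial K}
\newcommand{\dx}{\mathrm{d}}
\newcommand{\delr}{\partial_r}
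\newcommand{\Ndr}{\nabla_{\delr}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Cone}{\mathcal{C}^1}
\newcommand{\eps}{\varepsilon}
\renewcommand{\bar}{\overline}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
A theorem of A.~Pinoy attaches a strictly pseudoconvex CR boundary to a complete almost Hermitian manifold that has a convex core and approaches complex hyperbolic geometry fast enough.
We give a short proof, which uses only the Riccati equation, Cartan's structure equations and Gr\"onwall's inequality.
The proof needs no assumption on the second derivative of the almost complex structure, and it gives a smaller remainder in the expansion of the metric.
\end{abstract}

\maketitle

\section{Introduction}

\noindent Normalise the complex hyperbolic space to have holomorphic sectional curvature $-1$.
Along a ray issuing from a point, the Jacobi fields vanishing at that point grow like $e^r$ in the complex line of the ray, and like $e^{r/2}$ in the orthogonal directions.
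On the sphere at infinity, the slow directions form a contact distribution, and the ambient complex structure turns it into a strictly pseudoconvex CR structure.

A.~Pinoy \cite{Pinoy2} proved that this picture persists for almost Hermitian manifolds under three conditions: there is a convex core (an \emph{essential subset}), the curvature tensor $R$ is asymptotic to the model tensor $R^0$, and the almost complex structure is asymptotically parallel.
The purpose of this article is to give a short proof of his theorem, in the following slightly stronger form.
The terminology is recalled in Section~\ref{section:preliminaries}.

\begin{mainthm}
Let $(M,g,J)$ be a complete, non-compact, almost Hermitian manifold of real dimension $2n+2\geqslant 4$ with an essential subset, and let $r$ be the distance to a non-empty compact subset.
Suppose that for some $a>1$,
\begin{equation}\label{eq:hyp}
\|R-R^0\|_g,\quad \|\nabla R\|_g,\quad \|\nabla J\|_g=\cO(e^{-ar}).
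\end{equation}
Then the following hold.
\begin{enumerate}
\item $M$ is the interior of a smooth compact manifold with boundary $\bar M$, and $J$ extends to a continuous almost complex structure $\bar J$ on $\bar M$.
\item The distribution $H_0=T\partial\bar M\cap\bar J\,T\partial\bar M$ and the restriction $J_0=\bar J|_{H_0}$ are $\Cone$.
The former is contact, the latter is formally integrable, and the CR manifold $(\partial\bar M,H_0,J_0)$ is strictly pseudoconvex.
\item There are a defining function $\rho$ for $\partial\bar M$, a $\Cone$ contact form $\eta^0$ with kernel $H_0$, and a continuous positive semi-definite symmetric $2$-tensor $\gamma$ on $\partial\bar M$ (the Carnot metric), such that
\begin{equation}\label{eq:expansion}
g=\frac{1}{\rho^2}\,\dx\rho\otimes\dx\rho+\frac{1}{\rho^2}\,\eta^0\otimes\eta^0+\frac1\rho\,\gamma+\cO_g(\rho)\qquad\text{as }\rho\to0.
\end{equation}
The restriction $\gamma^0=\gamma|_{H_0\times H_0}$ is positive definite and $\Cone$, and it equals $\dx\eta^0|_{H_0\times H_0}(\cdot,J_0\cdot)$.
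\end{enumerate}
\end{mainthm}

The Main Theorem of \cite{Pinoy2} assumes in addition that $\|\nabla^2J\|_g=\cO(e^{-ar})$.
Its remainder in \eqref{eq:expansion} is $\cO_g(\rho^{a-1})$, $\cO_g(\rho^{1/2}\ln\rho)$ or $\cO_g(\rho^{1/2})$, according as $a<\frac32$, $a=\frac32$ or $a>\frac32$.
It is therefore contained in the statement above.

The K\"ahler case was treated earlier in \cite{Pinoy1}, where the CR structure is obtained for $a>\frac32$, and by J.~Bland \cite{Bland1,Bland2} under stronger hypotheses of an analytic nature.
The real hyperbolic counterpart goes back to M.~T.~Anderson and R.~Schoen \cite{AS}, and was developed by E.~Bahuaud, T.~Marsh and R.~Gicquaud \cite{BM,Bahuaud,BG}, among others.

We owe the framework to \cite{Pinoy1,Pinoy2}: radially parallel frames asymptotically adapted to $J$, the rescaled coframes, and the extension of $J$ by means of them.
The observation that, for $a>1$, the Carnot metric should only be differentiated on $H_0$ is also from \cite{Pinoy2}.
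The idea of differentiating the Riccati equation tangentially is taken from the real case \cite{Bahuaud,BG}.
Our contribution lies in three simplifications.
\begin{itemize}
\item In \cite{Pinoy1,Pinoy2}, the coframes are controlled by a bootstrap on a second order system, their limit is shown to be non-degenerate by volume comparison, and the asymptotics of the shape operator come last.
We estimate the shape operator first.
The coframes then solve a first order linear equation with integrable coefficient, which gives convergence and non-degeneracy together.
\item We differentiate matrices in one well chosen frame.
This removes the covariant derivatives of Jacobi fields and the expansions of curvature terms, and one argument gives the regularity of all the boundary objects.
\item The Levi form and the integrability of $J_0$ are both read off the first structure equation, and no Nijenhuis tensor is computed.
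\end{itemize}
No result of \cite{Pinoy1,Pinoy2} is used.

Section~\ref{section:preliminaries} fixes the notation and outlines the argument.
The expansion of the metric is obtained in Section~\ref{section:metric} (Theorem~\ref{thm:metric}), and $J_0$ is defined in Section~\ref{section:J} (Theorem~\ref{thm:J}).
Section~\ref{section:regularity} establishes regularity, strict pseudoconvexity and integrability (Theorems~\ref{thm:C1}, \ref{thm:contact} and~\ref{thm:integrable}).
The Main Theorem is deduced in Section~\ref{section:compactification}.

\section{Preliminaries}\label{section:preliminaries}

\subsection{Notations}
The manifold $M$ is connected, and $g$ and $J$ are smooth.
We write $\nabla$ for the Levi-Civita connection and $R(X,Y)=\nabla_{[X,Y]}-[\nabla_X,\nabla_Y]$ for its curvature.
Thus an orthonormal pair $X,Y$ has sectional curvature $g(R(X,Y)X,Y)$.

\subsubsection*{Essential subsets}
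A subset $K\subset M$ is \emph{essential} if it is a compact, totally convex, codimension $0$ submanifold with smooth boundary, outside of which the sectional curvature is negative.
By \cite[Theorem~3.1]{BM}, the second fundamental form of $\dK$ is then non-negative, and the outward normal exponential map is a diffeomorphism from $[0,\infty)\times\dK$ onto $\bar{M\setminus K}$.
We identify these two manifolds.
The first coordinate is the distance $r$ to $K$, and $g=\dx r\otimes\dx r+g_r$, where $g_r$ is a metric on $\dK$.

A vector, or vector field, $u$ on $\dK$ has an extension $Y_u$ to the product that does not depend on $r$.
Define symmetric endomorphisms of $\delr^\perp$ by $SX=\nabla_X\delr$ (the \emph{shape operator}) and $QX=-R(\delr,X)\delr$.
Writing a prime for $\Ndr$, we have the classical equations
\begin{equation}\label{eq:riccati}
Y_u'=SY_u,\qquad S'+S^2=Q.
\end{equation}
The assumptions on $K$ give $Q\geqslant0$ everywhere, and $S\geqslant0$ at $r=0$.

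\subsubsection*{The model tensor}
Being almost Hermitian means that $J^2=-\mathrm{Id}$ and that $J$ is orthogonal.
The model curvature tensor is
\[
R^0(X,Y)Z=\tfrac14\big(g(Y,Z)X-g(X,Z)Y+g(JY,Z)JX-g(JX,Z)JY+2g(X,JY)JZ\big).
\]
The following properties are immediate from this formula.
\begin{enumerate}
\item[(R1)] In an orthonormal frame, the components of $R^0$ are universal polynomials in those of $J$. In particular, $R^0$ is bounded and $\|\nabla R^0\|_g\leqslant C\|\nabla J\|_g$.
\item[(R2)] The endomorphism $R^0(X,Y)$ commutes with $J$.
\item[(R3)] On $\delr^\perp$, one has $-R^0(\delr,\cdot)\delr=(S^0)^2$, where $S^0X=\frac12\big(X+g(X,J\delr)J\delr\big)$.
\end{enumerate}
The eigenvalues of $S^0$ are $1$, on $\R J\delr$, and $\frac12$, on the orthogonal complement.

\subsubsection*{CR structures}
Let $H$ be a $\Cone$ hyperplane distribution with a $\Cone$ almost complex structure $J_H$, and set $H^{1,0}=\ker(J_H-i)\subset H\otimes\C$.
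We call $J_H$ \emph{formally integrable} if the bracket of any two $\Cone$ sections of $H^{1,0}$ takes values in $H^{1,0}$.
The resulting CR structure is \emph{strictly pseudoconvex} if $H$ is the kernel of a $1$-form $\theta$ whose Levi form $\dx\theta(\cdot,J_H\cdot)$ is positive definite on $H$.

\subsection{The asymptotic conditions}
From now on, $(M,g,J)$ satisfies the hypotheses of the Main Theorem and $K$ is an essential subset.
The distances to two non-empty compact sets differ by a bounded function, so \eqref{eq:hyp} holds with $r$ the distance to $K$.
Since the conclusion does not involve $a$, we may decrease $a$ and assume that
\[
a=1+\eps,\qquad 0<\eps<\tfrac12.
\]
By (R1), $R$ is bounded and $\|\nabla(R-R^0)\|_g=\cO(e^{-ar})$.

All estimates hold for $r\geqslant0$ and are locally uniform on $\dK$.
The constants in $\cO(\cdot)$ may depend on the frames and vector fields under consideration, and $\cO_g$ refers to the norm defined by $g$.
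Matrices carry the Hilbert--Schmidt inner product.
We use Gr\"onwall's inequality in the following form.

\begin{lemma}\label{lemma:gronwall}
Let $X$ be a $\Cone$ function on $[0,\infty)$ with values in a Euclidean space.
Suppose that, for some $C\geqslant 0$ and some real numbers $\mu\neq b$,
\[
\langle X',X\rangle\leqslant(Ce^{-r/2}-\mu)|X|^2+Ce^{-br}|X|.
\]
Then $X=\cO(e^{-\min(\mu,b)r})$, with a constant depending only on $C$, $\mu$, $b$ and a bound for $|X(0)|$.
\end{lemma}

\begin{proof}
The function $|X|$ is locally Lipschitz, and $|X|'\leqslant(Ce^{-r/2}-\mu)|X|+Ce^{-br}$ almost everywhere.
Hence $|X(r)|\leqslant e^{2C}\big(e^{-\mu r}|X(0)|+C\int_0^re^{-\mu(r-s)-bs}\,\dx s\big)$.
\end{proof}

\subsection{Outline of the proof}
We construct radially parallel frames in which $J$ tends to a constant matrix, with first tangential derivatives tending to zero.
In such a frame, the Riccati equation shows that $S$ differs from a constant diagonal matrix $\Lambda$ by $\cO(e^{-r})$, and that its tangential derivatives are $\cO(e^{-\eps r})$.
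The first estimate makes the coframes $\eta_r(v)=e^{-r\Lambda}Y_v$ converge.
The second makes the relevant components converge in $\Cone$.
We can then pass to the limit in the first structure equation, and this yields the CR structure.

\section{Metric estimates}\label{section:metric}

\noindent In this section we construct $\eta^0$ and $\gamma$ and obtain the expansion of $g$.

\subsection{Estimates on the shape operator}

\begin{proposition}\label{prop:S}
One has $S-S^0=\cO_g(e^{-r})$.
Consequently, there is a constant $C$ such that
\begin{equation}\label{eq:pinching}
\tfrac12-Ce^{-r}\leqslant S\leqslant1+Ce^{-r},
\end{equation}
and such that, for all $u\in T\dK$ and $s\geqslant r\geqslant0$,
\begin{equation}\label{eq:growth}
|Y_u(s)|\leqslant Ce^{s-r}|Y_u(r)|.
\end{equation}
In particular, $Y_u=\cO_g(e^r)$.
\end{proposition}

\begin{proof}
By \eqref{eq:riccati}, $g(SY_u,Y_u)'=|SY_u|^2+g(QY_u,Y_u)\geqslant0$.
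Hence $S\geqslant0$ for all $r$.

Let $B=S-S^0$.
By (R3) and \eqref{eq:hyp}, both $Q-(S^0)^2$ and $(S^0)'$ are $\cO_g(e^{-ar})$, so that
\[
B'+SB+BS^0=Q-(S^0)^2-(S^0)'=\cO_g(e^{-ar}).
\]
If $\sigma$ is the least eigenvalue of $S$, then $\langle SB+BS^0,B\rangle\geqslant(\sigma+\frac12)|B|^2$, and therefore
\[
\langle B',B\rangle\leqslant-(\sigma+\tfrac12)|B|^2+Ce^{-ar}|B|.
\]
Since $\sigma\geqslant0$, Lemma~\ref{lemma:gronwall} with $\mu=\frac12$ gives $B=\cO_g(e^{-r/2})$.
It follows that $\sigma\geqslant\frac12-Ce^{-r/2}$.
The lemma now applies with $\mu=1<a$ and gives $B=\cO_g(e^{-r})$.
This implies \eqref{eq:pinching}, and \eqref{eq:growth} follows by integrating $|Y_u|'\leqslant(1+Ce^{-r})|Y_u|$.
\end{proof}

\subsection{Admissible frames}
Let $(e_*,e_0,e_1,\ldots,e_{2n})$ be the standard basis of $\R^{2n+2}$, and let $V=e_*^\perp$.
Define an orthogonal complex structure $I$ and a diagonal matrix $\Lambda$ by
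\[
Ie_*=e_0,\qquad Ie_{2k-1}=e_{2k}\quad(1\leqslant k\leqslant n),\qquad \Lambda=\operatorname{diag}(1,1,\tfrac12,\ldots,\tfrac12).
\]
These two matrices commute.
The restriction of $\Lambda$ to $V$ is again denoted by $\Lambda$.

A \emph{radial frame} over an open set $U\subset\dK$ is an orthonormal frame $(\delr,E_0,\ldots,E_{2n})$ on $[0,\infty)\times U$, with $\Ndr E_j=0$, whose restriction to $r=0$ is $\Cone$.
It identifies each tangent space with $\R^{2n+2}$, and $\delr^\perp$ with $V$.
\emph{Once a radial frame is chosen, we identify tensors with their arrays of components.}
Then $\Ndr$ is the ordinary derivative in $r$.
For $u$ tangent to $U$, we write $\partial_u$ for the componentwise derivative along $Y_u$, so that
\[
\nabla_{Y_u}=\partial_u+\omega(u).
\]
Here $\omega(u)$ is the skew-symmetric connection matrix, acting on tensors in the usual way.
For example,
\begin{equation}\label{eq:nablaJ}
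\nabla_{Y_u}J=\partial_uJ+[\omega(u),J].
\end{equation}
Locally, a radial frame is a smooth radial frame multiplied by a $\Cone$ matrix independent of $r$.
So all the components below are smooth in $r$, and $\partial_u$ commutes with $\delr$.

Since $[\delr,Y_u]=0$, the definition of $R$ gives the second structure equation
\begin{equation}\label{eq:omega}
\omega(u)'=-R(\delr,Y_u).
\end{equation}
As $R$ is bounded and $Y_u=\cO(e^r)$, we deduce that $\omega(u)=\cO(e^r)$.

\begin{definition}
A radial frame is \emph{admissible} if
\[
J-I=\cO(e^{-ar})\qquad\text{and}\qquad\partial_uJ=\cO(e^{-\eps r})
\]
for every continuous vector field $u$ on $U$.
\end{definition}

\begin{proposition}\label{prop:frames}
Every point of $\dK$ has a neighbourhood over which there is an admissible frame.
\end{proposition}

\begin{proof}
Start from a smooth radial frame.
Since $J'=\cO(e^{-ar})$, the matrix $J$ converges to an orthogonal complex structure $J_\infty(x)$, $x\in U$, and $J-J_\infty=\cO(e^{-ar})$.
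By \eqref{eq:omega} and (R2),
\[
[\omega(u),J]'=-[(R-R^0)(\delr,Y_u),J]+[\omega(u),J']=\cO(e^{-\eps r}).
\]
Hence $[\omega(u),J]$ converges, with error $\cO(e^{-\eps r})$.
As $\nabla_{Y_u}J=\cO(e^{-\eps r})$, equation \eqref{eq:nablaJ} shows that $\partial_uJ$ does too.
Thus $J_\infty$ is $\Cone$ and $\partial_u(J-J_\infty)=\cO(e^{-\eps r})$.

The Hermitian Gram--Schmidt process for $J_\infty$, started with $e_*$, yields near any point a $\Cone$ orthogonal matrix $h(x)$ such that $he_*=e_*$ and $h^{-1}J_\infty h=I$.
Multiply the frame by $h$.
The new matrix of $J$ is $I+h^{-1}(J-J_\infty)h$, which satisfies both required estimates.
\end{proof}

From now on, all computations take place in an admissible frame.
There $J\delr=e_0+\cO(e^{-ar})$, so $S^0=\Lambda+\cO(e^{-ar})$, and Proposition~\ref{prop:S} becomes
\begin{equation}\label{eq:SLambda}
S-\Lambda=\cO(e^{-r}).
\end{equation}

\subsection{Associated coframes and metric estimates}
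For $r\geqslant0$, define a $V$-valued $1$-form on $U$ by
\[
\eta_r(v)=e^{-r\Lambda}Y_v.
\]
Its components $\eta^0_r(v)=e^{-r}g(Y_v,E_0)$ and $\eta^j_r(v)=e^{-r/2}g(Y_v,E_j)$, $1\leqslant j\leqslant2n$, form a coframe.
Conjugation by $e^{r\Lambda}$ multiplies the entries of a matrix by at most $e^{r/2}$.
Thus \eqref{eq:riccati} and \eqref{eq:SLambda} give
\begin{equation}\label{eq:ODE}
\eta_r'=A\eta_r,\qquad\text{where}\quad A=e^{-r\Lambda}(S-\Lambda)e^{r\Lambda}=\cO(e^{-r/2}).
\end{equation}

\begin{proposition}\label{prop:eta}
As $r\to\infty$, $\eta_r$ converges locally uniformly to a continuous coframe $\eta=(\eta^0,\ldots,\eta^{2n})$.
Moreover, with a locally uniform constant $C$, every tangent vector $v$ satisfies
\begin{equation}\label{eq:Y}
|e^{r\Lambda}\eta(v)-Y_v(r)|\leqslant Ce^{-r}|Y_v(r)|.
\end{equation}
\end{proposition}

\begin{proof}
In local coordinates, $\eta_r$ is an invertible matrix, and $(\eta_r^{-1})'=-\eta_r^{-1}A$.
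By Lemma~\ref{lemma:gronwall} with $\mu=0$ and $b=1$, both $\eta_r$ and $\eta_r^{-1}$ are bounded.
Hence $\eta_r'=\cO(e^{-r/2})$, and $\eta_r$ converges locally uniformly to an invertible limit.
Integrating \eqref{eq:ODE} from $r$ to $\infty$, we obtain
\[
e^{r\Lambda}\eta(v)-Y_v(r)=\int_r^\infty e^{(r-s)\Lambda}\,(S(s)-\Lambda)\,Y_v(s)\,\dx s.
\]
By \eqref{eq:SLambda} and \eqref{eq:growth}, the integrand has norm at most $Ce^{(r-s)/2}e^{-s}e^{s-r}|Y_v(r)|$.
This equals $Ce^{-(r+s)/2}|Y_v(r)|$, and \eqref{eq:Y} follows.
\end{proof}

\begin{corollary}\label{cor:horizontal}
If $v$ is a continuous section of $\ker\eta^0$, then
\[
Y_v=e^{r/2}\eta(v)+\cO(e^{-r/2}),\qquad SY_v=\tfrac12e^{r/2}\eta(v)+\cO(e^{-r/2}),\qquad\omega(v)=\cO(e^{r/2}).
\]
\end{corollary}

\begin{proof}
Here $\Lambda\eta(v)=\frac12\eta(v)$.
So \eqref{eq:Y} first gives $Y_v=\cO(e^{r/2})$, and then the first estimate.
The other two follow from \eqref{eq:SLambda} and \eqref{eq:omega}.
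\end{proof}

\begin{thm}\label{thm:metric}
The form $\eta^0$ and the tensor $\gamma=\sum_{j=1}^{2n}\eta^j\otimes\eta^j$ do not depend on the admissible frame, and are thus continuous tensors on $\dK$.
The form $\eta^0$ vanishes nowhere, $\gamma$ is positive definite on $H_0=\ker\eta^0$, and
\[
g=\dx r\otimes\dx r+e^{2r}\eta^0\otimes\eta^0+e^r\gamma+\cO_g(e^{-r}).
\]
\end{thm}

\begin{proof}
Two admissible frames differ by an orthogonal matrix $h$ that is independent of $r$ and fixes $e_*$.
Since $J\to I$ in both frames, $h$ commutes with $I$.
It therefore fixes $e_0$ and commutes with $\Lambda$.
The change of frame replaces $\eta$ by $h^{-1}\eta$, which leaves $\eta^0$ and $\gamma$ unchanged.
The non-degeneracy statements hold because $\eta$ is a coframe.
Finally,
\[
g_r(v,v)=|Y_v|^2\qquad\text{and}\qquad e^{2r}\eta^0(v)^2+e^r\gamma(v,v)=|e^{r\Lambda}\eta(v)|^2.
\]
By \eqref{eq:Y} and the compactness of $\dK$, these differ by at most $Ce^{-r}g_r(v,v)$.
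\end{proof}

\section{The almost complex structure}\label{section:J}

\noindent The coframe $\eta$ maps $H_0$ isomorphically onto the $I$-invariant space $\{e_*,e_0\}^\perp$.
We use it to transport $I$ to $H_0$, and compare $I$ with $J$ in the coframe
\[
\Theta=(e^{-r}\dx r)\,e_*+\eta_r
\]
of $[0,\infty)\times U$.

\begin{thm}\label{thm:J}
The formula $\eta(J_0v)=I\eta(v)$ defines a continuous almost complex structure $J_0$ on $H_0$, which is independent of the admissible frame and preserves $\gamma^0=\gamma|_{H_0\times H_0}$.
Moreover,
\begin{equation}\label{eq:JTheta}
\Theta\circ J\circ\Theta^{-1}=I+\cO(e^{-r/2}).
\end{equation}
\end{thm}

\begin{proof}
We saw in the proof of Theorem~\ref{thm:metric} that changes of admissible frame commute with $I$, so $J_0$ is well defined.
It preserves $\gamma^0$ because $I$ is orthogonal.
In the admissible frame, $\Theta$ is multiplication by $e^{-r\Lambda}$.
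The left-hand side of \eqref{eq:JTheta} is therefore $I+e^{-r\Lambda}(J-I)e^{r\Lambda}=I+\cO(e^{(1/2-a)r})$.
\end{proof}

\section{Higher regularity}\label{section:regularity}

\noindent We now differentiate \eqref{eq:riccati} and \eqref{eq:ODE} along $\dK$, and then identify the CR structure.

\subsection{Order one estimates}

\begin{lemma}\label{lemma:order_one}
For every continuous vector field $u$ on $U$,
\[
[\omega(u),I]=\cO(e^{-\eps r})\qquad\text{and}\qquad\partial_uS=\cO(e^{-\eps r}).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:nablaJ}, $[\omega(u),I]=\nabla_{Y_u}J-\partial_uJ-[\omega(u),J-I]$, and each of the three terms is $\cO(e^{-\eps r})$.

For the second estimate, we first differentiate the components of $R$.
Since $Y_u$ and $\omega(u)$ are $\cO(e^r)$,
\[
\partial_u(R-R^0)=\nabla_{Y_u}(R-R^0)-\omega(u)\cdot(R-R^0)=\cO(e^{-\eps r}).
\]
By (R1) and admissibility, $\partial_uR^0=\cO(e^{-\eps r})$ as well.
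Up to sign, the entries of $Q$ are components of $R$, so $\partial_uQ=\cO(e^{-\eps r})$.
By the Riccati equation, $X=\partial_uS$ solves $X'+SX+XS=\partial_uQ$.
Together with \eqref{eq:pinching}, this gives
\[
\langle X',X\rangle\leqslant(Ce^{-r}-1)|X|^2+Ce^{-\eps r}|X|,
\]
and Lemma~\ref{lemma:gronwall} with $\mu=1$ and $b=\eps$ concludes the proof.
\end{proof}

\subsection{Regularity of the boundary structure}

\begin{proposition}\label{prop:C1}
Let $v$ be a $\Cone$ vector field on $U$.
Then $\eta^0_r(v)\to\eta^0(v)$ locally in the $\Cone$ topology.
If $v$ takes values in $H_0$, then also $\eta_r(v)\to\eta(v)$ locally in the $\Cone$ topology.
\end{proposition}

\begin{proof}
Let $u$ be a coordinate vector field, and set $z=\partial_u(\eta_r(v))$.
Differentiating \eqref{eq:ODE} gives
\[
z'=Az+F,\qquad\text{where}\quad F=e^{-r\Lambda}(\partial_uS)Y_v.
\]
By Lemma~\ref{lemma:order_one}, $F=\cO(e^{(1/2-\eps)r})$.
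Lemma~\ref{lemma:gronwall}, with $\mu=0$ and $b=\eps-\frac12<0$, yields $z=\cO(e^{(1/2-\eps)r})$.
As $A=\cO(e^{-r/2})$, it follows that
\[
z'=F+\cO(e^{-\eps r}).
\]
The $e_0$-component of $F$ is $e^{-r}\langle(\partial_uS)Y_v,e_0\rangle=\cO(e^{-\eps r})$.
Hence the $e_0$-component of $z$ converges locally uniformly.
If $v$ takes values in $H_0$, then $Y_v=\cO(e^{r/2})$ by Corollary~\ref{cor:horizontal}.
In that case the whole of $F$ is $\cO(e^{-\eps r})$, and $z$ converges locally uniformly.
\end{proof}

\begin{thm}\label{thm:C1}
The form $\eta^0$, the distribution $H_0$, and the tensors $\gamma^0$ and $J_0$ are $\Cone$.
\end{thm}

\begin{proof}
By the first part of Proposition~\ref{prop:C1}, $\eta^0$ is $\Cone$.
So $H_0$ is a $\Cone$ subbundle, locally spanned by $\Cone$ vector fields.
By the second part, $(\eta^1,\ldots,\eta^{2n})$ restricts to a $\Cone$ local trivialisation of $H_0$.
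In this trivialisation, $\gamma^0$ and $J_0$ have constant coefficients.
\end{proof}

\subsection{The contact form and the Carnot metric}
Let $u$ and $v$ be $\Cone$ sections of $H_0$ over $U$.
The vanishing of the torsion of $\nabla$ is the first structure equation
\[
\partial_uY_v-\partial_vY_u-Y_{[u,v]}=\omega(v)Y_u-\omega(u)Y_v.
\]
Multiply it by $e^{-r\Lambda}$ and let $r\to\infty$.
Propositions~\ref{prop:eta} and~\ref{prop:C1} give
\begin{equation}\label{eq:structure}
\partial_u(\eta(v))-\partial_v(\eta(u))-\eta([u,v])=\lim_{r\to\infty}e^{-r\Lambda}\big(\omega(v)Y_u-\omega(u)Y_v\big).
\end{equation}

\begin{thm}\label{thm:contact}
On $H_0$, one has $\dx\eta^0(\cdot,J_0\cdot)=\gamma^0$.
In particular, $\eta^0$ is a contact form.
\end{thm}

\begin{proof}
Since $\omega(u)e_*=\nabla_{Y_u}\delr=SY_u$, Lemma~\ref{lemma:order_one} and Corollary~\ref{cor:horizontal} show that
\[
\omega(u)e_0=\omega(u)Ie_*=ISY_u+\cO(e^{-\eps r})=\tfrac12e^{r/2}I\eta(u)+\cO(1),
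\]
and likewise for $v$.
Take the $e_0$-component of \eqref{eq:structure}.
As $\omega$ and $I$ are skew-symmetric,
\begin{align*}
\dx\eta^0(u,v)&=\lim_{r\to\infty}e^{-r}\big(\langle\omega(u)e_0,Y_v\rangle-\langle\omega(v)e_0,Y_u\rangle\big)\\
&=\tfrac12\langle I\eta(u),\eta(v)\rangle-\tfrac12\langle I\eta(v),\eta(u)\rangle=\gamma^0(J_0u,v).
\end{align*}
Replacing $v$ by $J_0v$ gives the stated identity.
Since $\gamma^0$ is positive definite, $\dx\eta^0$ is non-degenerate on $H_0$.
\end{proof}

\subsection{Integrability}

\begin{thm}\label{thm:integrable}
The almost complex structure $J_0$ is formally integrable.
Hence $(\dK,H_0,J_0)$ is a strictly pseudoconvex CR manifold of class $\Cone$.
\end{thm}

\begin{proof}
Corollary~\ref{cor:horizontal}, Lemma~\ref{lemma:order_one} and equation \eqref{eq:structure} extend to complex vector fields by linearity.
Let $u$ and $v$ be $\Cone$ sections of $H_0^{1,0}$, so that $(I-i)\eta(u)=(I-i)\eta(v)=0$.
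By Corollary~\ref{cor:horizontal}, $(I-i)Y_v=\cO(e^{-r/2})$, while $\omega(u)$ and $Y_v$ are $\cO(e^{r/2})$.
With Lemma~\ref{lemma:order_one}, we get
\[
(I-i)\,\omega(u)Y_v=\omega(u)(I-i)Y_v+[I,\omega(u)]Y_v=\cO(1)+\cO(e^{(1/2-\eps)r})=o(e^{r/2}).
\]
The same holds with $u$ and $v$ exchanged.

Now apply the constant matrix $I-i$ to \eqref{eq:structure}.
It annihilates the first two terms on the left.
It commutes with $e^{-r\Lambda}=\cO(e^{-r/2})$, so the limit on the right becomes $0$.
We are left with
\[
I\eta([u,v])=i\,\eta([u,v]).
\]
Since $\eta$ has no $e_*$-component and $Ie_0=-e_*$, the $e_*$-component of this identity reads $\eta^0([u,v])=0$.
Thus $[u,v]$ takes values in $H_0\otimes\C$, and the identity says that $J_0[u,v]=i[u,v]$.
This proves integrability.
Strict pseudoconvexity follows from Theorem~\ref{thm:contact}.
\end{proof}

\section{The compactification}\label{section:compactification}

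\begin{proof}[Proof of the Main Theorem]
The function $\rho=e^{-r}$ identifies $M\setminus K$ with $(0,1)\times\dK$.
Let $\bar M$ be the smooth compact manifold obtained by enlarging this collar to $[0,1)\times\dK$.
Its interior is $M$ and its boundary is a copy of $\dK$.
After a modification away from the boundary, $\rho$ is a smooth defining function.

Fix an admissible frame over $U$.
In the collar, $\Theta=-\dx\rho\,e_*+\eta_r$.
By Proposition~\ref{prop:eta}, it extends to a continuous coframe of $[0,1)\times U$, equal to $-\dx\rho\,e_*+\eta$ along the boundary.
By \eqref{eq:JTheta}, $J$ extends continuously to $[0,1)\times U$, with boundary value $\Theta^{-1}\circ I\circ\Theta$.
These local extensions agree on overlaps, because $M$ is dense in $\bar M$.
They define the continuous almost complex structure $\bar J$, and (1) is proved.

Along the boundary, $\Theta$ restricts to the isomorphism $\eta$ from $T\partial\bar M$ onto $V$, and $V\cap IV=\{e_*,e_0\}^\perp$.
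Hence $T\partial\bar M\cap\bar J\,T\partial\bar M=\ker\eta^0$, and the restriction of $\bar J$ to this distribution is the structure $J_0$ of Theorem~\ref{thm:J}.
Assertion (2) and the stated properties of $\eta^0$ and $\gamma^0$ now follow from Theorems~\ref{thm:C1}, \ref{thm:contact} and~\ref{thm:integrable}.
Finally, \eqref{eq:expansion} is the expansion of Theorem~\ref{thm:metric} written in the variable $\rho$.
\end{proof}

\begin{remark}
In this collar, the order of the remainder in \eqref{eq:expansion} cannot be improved.
Let $K$ be a ball of radius $r_0$ in the complex hyperbolic space.
For $v\in H_0$, the squared norm $|Y_v|^2$ is a constant multiple of $4\sinh^2\frac{r+r_0}{2}=e^{r+r_0}\big(1-2e^{-r_0}\rho+e^{-2r_0}\rho^2\big)$.
\end{remark}

\end{document}
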